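\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cen}{\mathcal{C}}
\newcommand{\hahn}[1]{K(\!(#1)\!)}
\newcommand{\KGb}{\hahn{G}_{\mathrm{b}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\newenvironment{enumeratealpha}{\begin{enumerate}[a{\textup{)}}]}{\end{enumerate}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{convention*}{Convention}
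\newtheorem{remark}[theorem]{Remark}

\title{Factorisation of generalised power series\\ with bounded support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the ring of generalised power series with bounded support, for any field of coefficients and any Archimedean group of exponents. In characteristic zero, it is a polynomial ring over the group algebra, hence a GCD domain. This answers a question of L'Innocente and Mantova. In characteristic $p$, it has a basis of monomials with exponents below $p$. For divisible groups, we deduce that Conway's refinement property fails in characteristic $p$, and that over perfect fields it is restored by allowing invertible ideals as factors.
\end{abstract}

\section*{Introduction}

In elementary arithmetic, an identity $ab=cd$ between non-zero integers always comes from a common refinement
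\begin{equation}\label{eq-refinement}
a=ef,\qquad b=gh,\qquad c=eg,\qquad d=fh.
\end{equation}
Domains with this property are called \emph{pre-Schreier} \cite{Zaf87}. They include all \emph{GCD domains}, in which any two elements have a greatest common divisor. Refinement is a substitute for unique factorisation in rings where an element may be split indefinitely.

Generalised power series provide many such rings. Given a field $K$ and an ordered Abelian group $G$, the Hahn field $\hahn{G}$ consists of the series $f=\sum_{\gamma\in G}f_\gamma t^\gamma$ whose support $\supp f=\{\gamma: f_\gamma\neq0\}$ is well-ordered. Conway \cite{Con76} conjectured that his omnific integers satisfy (\ref{eq-refinement}), and Gonshor \cite{Gon86} related this conjecture to the ring $\hahn{\R^{\leqslant0}}$ of series with non-positive real exponents.

The group of exponents matters: L'Innocente and Mantova showed that $\R(\!(\mathbb{Q}^{\leqslant0})\!)$ is not pre-Schreier. They then asked \cite[end of Section~1.4]{LM24} whether the larger ring
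\[ \KGb\coloneqq\{f\in\hahn{G}:\supp f\text{ is bounded from above}\} \]
is pre-Schreier whenever $G$ is divisible and Archimedean and $K$ has characteristic zero. We answer this question, and also its analogue in positive characteristic.

Both answers follow from one structure theorem. Let $K$ be any field and let $G$ be any subgroup of $\R$. We write $K[G]$ for the ring of series with finite support. We let $p$ be the characteristic of $K$ if it is positive, and we set $p=\infty$ otherwise.

\begin{maintheorem}[Theorem~\ref{th-basis}]\label{main-basis}
There is a family $(x_i)_{i\in\Lambda}$ in $\KGb$ such that the finite products $\prod_i x_i^{m_i}$ with $0\leqslant m_i<p$ form a basis of $\KGb$ over $K[G]$.
\end{maintheorem}

In characteristic zero, this gives a positive answer, with no divisibility assumption.

\begin{maintheorem}[Theorem~\ref{th-gcd}]\label{main-gcd}
If $K$ has characteristic zero, then $\KGb$ is a polynomial ring over $K[G]$. In particular, it is a GCD domain, and it is pre-Schreier.
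\end{maintheorem}

We also measure the defect of factorisation for non-positive exponents. If $G$ is dense, then the quotient of $\hahn{G^{\leqslant0}}$ by its non-constant monomials is a Krull domain with class group $\R/G$ (Corollary~\ref{cor-germs}).

In characteristic $p$, the basis is not closed under products. The $p$-th powers of the $x_i$ satisfy relations of Artin--Schreier type, like Abhyankar's series $\sum_{n\geqslant1}t^{-1/p^n}$ \cite{Abh56}. These relations obstruct refinement, but over perfect fields the obstruction lies entirely in the Picard group.

\begin{maintheorem}[Theorems~\ref{th-smooth} and~\ref{th-failure}]\label{main-p}
Assume that $p<\infty$ and $G=pG\neq0$.
\begin{enumeratealpha}
\item The ring $\KGb$ is not pre-Schreier.
\item If $K$ is perfect, then $\KGb$ is a filtered colimit of smooth $K$-algebras. It is integrally closed, and every identity $ab=cd\neq0$ has a refinement by invertible ideals.
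\end{enumeratealpha}
\end{maintheorem}

Thus, for a non-trivial divisible Archimedean group $G$, the ring $\KGb$ is pre-Schreier exactly when $K$ has characteristic zero. All the earlier factorisation results that we know of assume characteristic zero. We list them by date, indicating what we borrow from them.
\begin{itemize}
\item Berarducci \cite{Ber00} found the first irreducible series with infinite support in $\hahn{\R^{\leqslant0}}$. His proof uses a product rule for truncations, of which our Proposition~\ref{prop-Leibniz} is a variant.

\item Pitteloud \cite{Pit01} found primes of order types $\omega$ and $\omega+1$. He also obtained \cite{Pit02} the existence of factorisations modulo the non-constant monomials, without uniqueness.

\item Pommersheim and Shahriari \cite{PS06}, then L'Innocente and Mantova \cite{LM17}, proved uniqueness of factorisation for certain series of order types $\omega^2$ and $\omega^3$.

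\item L'Innocente and Mantova \cite{LM24} introduced an ordinal degree, showed that it is a valuation, and used its graded ring to factor all series in $\hahn{\R^{\leqslant0}}$. They proved that the factor with finite support is unique. We use the same degree. It is not a valuation in characteristic $p$, where $f^p$ and $f$ have equal degrees.

\item In 2026, Abramov \cite{Abr26} circulated a machine-generated Lean proof of Conway's refinement conjecture. It shows that $\hahn{\R^{\leqslant0}}$ is a polynomial ring over its subring of series with finite support. So the case $G=\R$, $p=\infty$ of Theorems~\ref{main-basis} and~\ref{main-gcd} is not new. We also owe to that work the plan of lifting minimal generators of the graded ring, differentiating a relation by truncation, and integrating membership in an ideal. We quote it from memory and use none of its statements. To our knowledge, it treats neither the question above for incomplete groups nor positive characteristic.
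\end{itemize}

Our proof of Theorem~\ref{main-basis} is the same in all characteristics, and it does not assume that the degree is multiplicative. It rests on a first-order Taylor formula. Let $F$ be a weighted homogeneous polynomial, and let $b_j$ be series whose supports accumulate most strongly at $0$. Writing $f_I$ for the truncation of $f$ to an interval $I$ of negative numbers, we have
\begin{equation}\label{eq-intro-Taylor}
F(b)_I=\sum_j\frac{\partial F}{\partial X_j}(b)\,(b_j)_I+\text{terms of small degree}.
\end{equation}
We make this precise in Sections~\ref{sec-ranks} and~\ref{sec-truncation}. In Section~\ref{sec-bases}, we use (\ref{eq-intro-Taylor}) to turn a relation among generators into a relation of smaller weight, as in the theorems of Leray and Borel on Hopf algebras \cite[Section~7]{MM65}. This step divides by an exponent, which explains the bound $m_i<p$. Arbitrary groups $G$ are handled by carrying a grading by $\R/G$ through the argument. Section~\ref{sec-factorisation} contains the applications to factorisation.

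\begin{convention*}
The field $K$, the group $G\subseteq\R$ and the symbol $p$ are as above.
\begin{description}
\item[Ordinals] We write $\oplus$ for the natural sum, which adds Cantor normal forms coefficientwise. It is commutative and strictly increasing in each argument. The symbol $-\infty$ is smaller than all ordinals and is absorbing for $\oplus$.
\item[Intervals] By an \emph{interval} we mean a set $(\sigma,\tau]\subseteq\R$ with $-\infty\leqslant\sigma<\tau<\infty$. It is \emph{negative} if $\tau<0$.
\end{description}
\end{convention*}

\section{Ranks of series}\label{sec-ranks}

\subsection{Ordinal arithmetic}

Given ordinals $\alpha$ and $e$, let $\lfloor\alpha\rfloor_e$ be the sum of the terms with exponent $\geqslant e$ in the Cantor normal form of $\alpha$. This operation is nondecreasing and commutes with $\oplus$. Moreover
\begin{equation}\label{eq-floor}
\lfloor\xi\rfloor_e<\lfloor\alpha\rfloor_e\Longrightarrow\xi<\lfloor\alpha\rfloor_e.
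\end{equation}
For $\alpha>0$, let $e(\alpha)$ be the least exponent in the normal form of $\alpha$, and define $\alpha^-$ by $\alpha=\alpha^-\oplus\omega^{e(\alpha)}$. We have $e(\alpha\oplus\beta)=\min(e(\alpha),e(\beta))$ for $\alpha,\beta>0$. The ordinals $\delta$ with $\alpha^-\leqslant\delta<\alpha$ are those of the form $\alpha^-\oplus\mu$ with $\mu<\omega^{e(\alpha)}$.

\begin{lemma}\label{lem-ordinals}
Let $\alpha>0$ and $e\coloneqq e(\alpha)$.
\begin{enumeratealpha}
\item If $\alpha=\alpha_1\oplus\cdots\oplus\alpha_n$ and $\xi_j\leqslant\alpha_j$ for all $j$, with at least two strict inequalities, then $\xi_1\oplus\cdots\oplus\xi_n<\alpha^-$.
\item If $\xi<w$, $e(w)>e$ and $w\oplus\eta\leqslant\alpha$, then $\xi\oplus\eta<\alpha^-$.
\item If $e(w)>e$ and $\alpha^-\leqslant\delta\oplus w<\alpha$, then $\alpha=\beta\oplus w$ for some $\beta>\delta$.
\item If $\alpha=\beta\oplus w$ with $e(\beta)=e$, then for each $\lambda<\alpha$ there is a $\lambda'<\beta$ with $\lambda\leqslant\lambda'\oplus w$.
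\end{enumeratealpha}
\end{lemma}

\begin{proof}
For a), by grouping terms we may assume that $n=2$ and $e(\alpha_1)=e$. Then $\lfloor\xi_1\rfloor_e\leqslant\alpha_1^-$ and $\lfloor\xi_2\rfloor_e<\alpha_2$. So $\lfloor\xi_1\oplus\xi_2\rfloor_e<\alpha_1^-\oplus\alpha_2=\alpha^-$, and (\ref{eq-floor}) applies.

For b), set $e'\coloneqq e(w)$. We have $\lfloor\xi\oplus\eta\rfloor_{e'}<w\oplus\lfloor\eta\rfloor_{e'}\leqslant\lfloor\alpha\rfloor_{e'}$, whence $\xi\oplus\eta<\lfloor\alpha\rfloor_{e'}\leqslant\alpha^-$.

For c), we have $\lfloor\delta\rfloor_e\oplus w=\alpha^-$, and we take $\beta\coloneqq\lfloor\delta\rfloor_e\oplus\omega^e$.

For d), we may increase $\lambda$ so that $\lambda=\alpha^-\oplus\mu$ with $\mu<\omega^e$. Since $\alpha^-=\beta^-\oplus w$, we can take $\lambda'\coloneqq\beta^-\oplus\mu$.
\end{proof}

\subsection{Rank and degree}

A subset of $G$ may accumulate at any real number, so we need to translate by arbitrary real exponents. We therefore work in the ring
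\[ \B\coloneqq\{f\in\hahn{\R}_{\mathrm b}:\supp f\text{ meets only finitely many cosets of }G\}. \]
A series has \emph{class} $c\in\R/G$ if its support lies in the coset $c$. This defines a grading of $\B$ by $\R/G$, whose component of class $0$ is $\KGb$. Note that $\B$ contains $K[\R]$.

For $f\in\B$, let $Z(f)$ be the closure of $\supp f$ in $\R$. It is compact and well-ordered. In particular, it never accumulates at a point from the right.

\begin{definition}
Let $f\in\B$. We set $\rk_\gamma f\coloneqq-\infty$ for $\gamma\notin Z(f)$. By induction on $\gamma\in Z(f)$, we let $\rk_\gamma f$ be the least ordinal $\alpha$ such that $\rk_\xi f<\alpha$ for all $\xi<\gamma$ close enough to $\gamma$. The \textbf{\emph{degree}} of $f$ is $\deg f\coloneqq\sup_\gamma\rk_\gamma f$.
\end{definition}

So $\rk_\gamma f$ is the Cantor--Bendixson rank of $\gamma$ in $Z(f)$. Each point of $Z(f)$ is a strict local maximum of the rank. By compactness, the degree of a non-zero series is attained, and only at finitely many points. We write
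\[ f\equiv_\lambda g\quad\Longleftrightarrow\quad\deg(f-g)<\lambda. \]

\begin{lemma}\label{lem-rank}
Let $f,g,h\in\B$ and $\gamma\in\R$.
\begin{enumeratealpha}
\item If $\supp h\subseteq\supp f\cup\supp g$, then $\rk_\gamma h\leqslant\max(\rk_\gamma f,\rk_\gamma g)$.
\item We have $\rk_\gamma(fg)\leqslant\max\{\rk_\xi f\oplus\rk_\eta g:\xi+\eta=\gamma\}$.
\item If $p<\infty$, then $\rk_{p\gamma}(f^p)=\rk_\gamma f$.
\end{enumeratealpha}
In particular $\deg(f+g)\leqslant\max(\deg f,\deg g)$ and $\deg(fg)\leqslant\deg f\oplus\deg g$.
\end{lemma}

\begin{proof}
Suppose that $r$ is an ordinal-valued function on $Z(h)$ of which every point is a strict local maximum. Then induction on $\gamma\in Z(h)$ gives $\rk_\gamma h\leqslant r(\gamma)$. This proves a).

For b), let $r(\gamma)$ be the right hand side. Since $Z(f)$ and $Z(g)$ are well-ordered, only finitely many pairs in $Z(f)\times Z(g)$ have sum $\gamma$, so the maximum exists. The compact set $Z(f)+Z(g)$ contains $Z(fg)$, so $r$ is ordinal-valued on $Z(fg)$. Let $\gamma'\neq\gamma$ be close to $\gamma\in Z(fg)$. By compactness, each $(\xi',\eta')\in Z(f)\times Z(g)$ with sum $\gamma'$ is close to a pair $(\xi,\eta)\in Z(f)\times Z(g)$ with sum $\gamma$. These pairs are distinct, so $\rk_{\xi'}f\oplus\rk_{\eta'}g<\rk_\xi f\oplus\rk_\eta g$. Thus $r(\gamma')<r(\gamma)$, and the first paragraph applies.

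Lastly, c) holds because $\supp f^p=p\cdot\supp f$.
\end{proof}

\subsection{Centred series}

\begin{definition}
For each ordinal $\alpha$, we write $\Cen_\alpha$ for the set of $f\in\B$ such that $\supp f\subseteq\R^{\leqslant0}$ and $\rk_\gamma f<\alpha$ for all $\gamma<0$.
\end{definition}

By Lemma~\ref{lem-rank}, each $\Cen_\alpha$ is a $K$-subspace of $\B$ which is graded by classes, and $\Cen_\alpha\Cen_\beta\subseteq\Cen_{\alpha\oplus\beta}$. We have $\Cen_0=K$. A series $f\in\Cen_\alpha$ has degree at most $\alpha$, and the rank $\alpha$ can only occur at $0$. For $\alpha>0$, the definition of $\rk_0f$ therefore gives
\begin{equation}\label{eq-criterion}
\deg f<\alpha\Longleftrightarrow\exists\lambda<\alpha,\ \exists\sigma<0,\ \forall\gamma\in(\sigma,0),\ \rk_\gamma f<\lambda.
\end{equation}

\section{Truncation of products}\label{sec-truncation}

Given $f\in\B$ and an interval $I$, we set $f_I\coloneqq\sum_{\gamma\in I}f_\gamma t^\gamma$. As supports do not accumulate from the right, we have $\rk_\gamma f_I=\rk_\gamma f$ for $\gamma\in I$, and $\rk_\gamma f_I=-\infty$ otherwise. So truncation preserves each relation $\equiv_\lambda$. If $f\in\Cen_\alpha$ and $I$ is negative, then $\deg f_I<\alpha$.

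We first show that truncation acts on centred series as an approximate derivation.

\begin{proposition}\label{prop-Leibniz}
Let $f_j\in\Cen_{\alpha_j}$ with $\alpha_j>0$ for $j=1,\dots,n$, and set $\alpha\coloneqq\alpha_1\oplus\cdots\oplus\alpha_n$. For each negative interval $I$, we have
\[ (f_1\cdots f_n)_I\ \equiv_{\alpha^-}\sum_{j\,:\,e(\alpha_j)=e(\alpha)}(f_j)_I\prod_{k\neq j}f_k. \]
\end{proposition}

\begin{proof}
By taking differences, we may assume that $I=(-\infty,\tau]$. Set $d_j\coloneqq(f_j)_I$, so $\deg d_j<\alpha_j$. By Lemma~\ref{lem-ordinals}(a), we have
\begin{equation}\label{eq-first-order}
\prod_j(f_j-d_j)\ \equiv_{\alpha^-}\ \prod_jf_j-\sum_jd_j\prod_{k\neq j}f_k.
\end{equation}
We have $f_j-d_j\in\Cen_{\alpha_j}$ and $Z(f_j-d_j)\subseteq(\tau,0]$. If a sum of elements of $(\tau,0]$ is at most $\tau$, then at least two of them are negative. By Lemmas~\ref{lem-rank}(b) and~\ref{lem-ordinals}(a), the left hand side of (\ref{eq-first-order}) thus has rank $<\alpha^-$ throughout $I$. Each $d_j\prod_{k\neq j}f_k$ is supported in $I$. Truncating (\ref{eq-first-order}), we obtain
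\[ (f_1\cdots f_n)_I\equiv_{\alpha^-}\sum_jd_j\prod_{k\neq j}f_k. \]
The terms with $e(\alpha_j)>e(\alpha)$ have degree $<\alpha^-$ by Lemma~\ref{lem-ordinals}(b).
\end{proof}

Factors with a larger least exponent thus behave as constants. This remains true when the other factor is not centred.

\begin{proposition}\label{prop-constants}
Let $w,\beta>0$ with $e(w)>e(\beta)$. Let $q\in\Cen_w$ and $h\in\B$ with $w\oplus\deg h\leqslant\beta$. Then $(qh)_I\equiv_{\beta^-}qh_I$ for each interval $I$.
\end{proposition}

\begin{proof}
We may assume that $I=(-\infty,\tau]$. Then $qh_I$ is supported in $I$, so $(qh)_I-qh_I=(q(h-h_I))_I$. Let $\xi\in Z(q)$ and $\eta\in Z(h-h_I)$ with $\xi+\eta\leqslant\tau$. Since $\eta>\tau$, we have $\xi<0$, whence $\rk_\xi q<w$. We conclude with Lemmas~\ref{lem-rank}(b) and~\ref{lem-ordinals}(b).
\end{proof}

\section{Monomial bases}\label{sec-bases}

\subsection{The graded algebra}

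Set
\[ P_\alpha\coloneqq\Cen_\alpha/\{f\in\Cen_\alpha:\deg f<\alpha\}\qquad\text{and}\qquad P\coloneqq\bigoplus_\alpha P_\alpha. \]
Ranks are countable, so only countable ordinals contribute. The product of series makes $P$ a commutative $K$-algebra with $P_0=K$. It is graded both by the \emph{weight} $\alpha$ and by the class in $\R/G$. The word \emph{homogeneous} will refer to both gradings. Let $P_+$ be the ideal $\bigoplus_{\alpha>0}P_\alpha$.

We fix a homogeneous basis of $P_+/P_+^2$, indexed by a set $\Lambda$. We lift it to series
\[ b_i\in\Cen_{\alpha_i}\text{ of class }c_i+G\qquad(i\in\Lambda), \]
where $\alpha_i>0$ is the weight of the $i$-th basis vector and $c_i\in\R$.

Let $\A_0\coloneqq K[X_i:i\in\Lambda]/(X_i^p:i\in\Lambda)$, where no quotient is taken if $p=\infty$, and let $\A\coloneqq K[\R]\otimes_K\A_0$. A basis of $\A$ over $K$ is given by the \emph{reduced monomials} $t^\gamma X^m$, in which $m_i<p$ for all $i$. We give $X_i$ the weight $\alpha_i$ and the class $c_i+G$. We give $t^\gamma$ the weight $0$ and the class $\gamma+G$. Weights are added using $\oplus$. For $F\in\A$, let $\wt F$ be the largest weight of a monomial of $F$, with $\wt0=-\infty$.

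We define a $K$-linear map $F\mapsto F(b)$ from $\A$ to $\B$ by sending each reduced monomial $t^\gamma X^m$ to $t^\gamma b^m$. Mind that this map need not be multiplicative when $p<\infty$. In that case, however, Lemma~\ref{lem-rank}(c) shows that the image of $b_i$ in $P$ has $p$-th power zero. So in all cases we have a morphism of graded algebras
\[ \pi:\A_0\longrightarrow P \]
which sends a homogeneous $F$ of weight $\alpha$ to the image of $F(b)\in\Cen_\alpha$ in $P_\alpha$. It is surjective, by induction on the weight. Our aim is to show that it is injective.

\subsection{Expansions}

We say that an ordinal $\alpha$ is \emph{good} if $\pi$ is injective in all weights $<\alpha$.

\begin{lemma}\label{lem-expansion}
\leavevmode
\begin{enumeratealpha}
\item Each $h\in\B$ equals $F(b)$ for some $F\in\A$ with $\wt F\leqslant\deg h$. If $\supp h\subseteq\R^{\leqslant0}$, then we can choose $F$ so that $\gamma\leqslant0$ in all its monomials $t^\gamma X^m$.
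\item If $\alpha$ is good and $\wt F<\alpha$, then $\deg F(b)=\wt F$.
\end{enumeratealpha}
\end{lemma}

\begin{proof}
We prove a) for $h\neq0$ by induction on $\delta\coloneqq\deg h$. Let $\gamma_1,\dots,\gamma_k$ be the points where $h$ has rank $\delta$, and choose disjoint intervals $I_l$ with right endpoints $\gamma_l$. Then $h\equiv_\delta\sum_lh_{I_l}$ and $t^{-\gamma_l}h_{I_l}\in\Cen_\delta$. Since $\pi$ is surjective, there are $F_l$ in the component of weight $\delta$ of $\A_0$ with $h\equiv_\delta\sum_lt^{\gamma_l}F_l(b)$. We apply the induction hypothesis to the difference. If $h$ is supported in $\R^{\leqslant0}$, then all $\gamma_l$ are non-positive and the difference is again supported in $\R^{\leqslant0}$.

For b), let $F\neq0$ and $\delta\coloneqq\wt F$. Write the part of weight $\delta$ of $F$ as $\sum_lt^{\gamma_l}F_l$, with distinct $\gamma_l$ and non-zero $F_l\in\A_0$. Since $\pi(F_l)\neq0$, the series $t^{\gamma_l}F_l(b)$ has rank $\delta$ at $\gamma_l$, and smaller rank elsewhere. The other monomials of $F$ contribute a series of degree $<\delta$. So $\deg F(b)=\delta$.
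\end{proof}

Suppose that $\alpha$ is good and that $\deg h<\alpha$. Then there is a unique $[h]\in\A$ with $\wt[h]<\alpha$ and $[h](b)=h$. We have $\wt[h]=\deg h$. By uniqueness, the map $h\mapsto[h]$ is $K$-linear and preserves classes. We can now state (\ref{eq-intro-Taylor}) in $\A$. We write $\partial_j\coloneqq\partial/\partial X_j$.

\begin{lemma}\label{lem-chain}
Let $\alpha$ be good, and let $F\in\A_0$ be homogeneous of weight $\beta$, where $0<\beta\leqslant\alpha$. For each negative interval $I$, we have
\[ \wt\Bigl([F(b)_I]-\sum_{j}\partial_jF\cdot[(b_j)_I]\Bigr)<\beta^-, \]
where the sum ranges over the variables $X_j$ of $F$ with $e(\alpha_j)=e(\beta)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop-Leibniz} gives $F(b)_I\equiv_{\beta^-}\sum_j(\partial_jF)(b)\,(b_j)_I$. Let $M$ be a monomial of $\partial_jF$ and let $N$ be a monomial of $[(b_j)_I]$, so $\wt M\oplus\wt N<\beta$. It suffices to show that $[M(b)N(b)]-MN$ has weight $<\beta^-$.

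If the formal product of $M$ and $N$ is reduced, then this difference is zero. Otherwise, the formal product is $X_i^pN'$, for a variable $X_i$ of $M$ and a possibly non-reduced monomial $N'$. Then $MN=0$ in $\A$. By Lemma~\ref{lem-rank}(c), the degree of $M(b)N(b)$ is at most $\xi\coloneqq\alpha_i\oplus\wt N'$, and we have $\xi\oplus\alpha_i<\beta$. Since $X_i$ occurs in $F$, we also have $\alpha_i\geqslant\omega^{e(\beta)}$. Hence $\xi<\beta^-$.
\end{proof}

\subsection{Integration}

The next lemma deduces that a series lies in an ideal from the corresponding property of its truncations.

\begin{lemma}\label{lem-integration}
Let $\alpha$ be good and let $0<\beta\leqslant\alpha$. Let $f\in\Cen_\beta$ be supported in a single coset of $G$. Let $\Sigma\subseteq\Lambda$ be finite, with $e(\alpha_i)>e(\beta)$ for all $i\in\Sigma$. Assume that there are $\lambda<\beta$ and $\sigma<0$ such that, for all intervals $I\subseteq(\sigma,0)$, each monomial of weight $\geqslant\lambda$ in $[f_I]$ contains some $X_i$ with $i\in\Sigma$. Then the image of $f$ in $P_\beta$ lies in the ideal generated by the $\pi(X_i)$ for $i\in\Sigma$.
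\end{lemma}

\begin{proof}
We may assume that $\lambda\geqslant\beta^-$. Choose $\sigma=\sigma_0<\sigma_1<\cdots$ tending to $0$, and set $I_n\coloneqq(\sigma_n,\sigma_{n+1}]$. Suppose that $X_i$, with $i\in\Sigma$, occurs in a monomial of weight $\geqslant\lambda$ of some $[f_{I_n}]$. Then Lemma~\ref{lem-ordinals}(c) gives an ordinal $\beta_i$ with $\beta_i\oplus\alpha_i=\beta$. We discard the other elements of $\Sigma$. Grouping monomials, we obtain
\[ f_{I_n}\equiv_\lambda\sum_{i\in\Sigma}b_ih_{i,n}, \]
where $\deg h_{i,n}<\beta_i$, and where the class of $h_{i,n}$ is that of $f$ minus that of $b_i$. Set
\[ g_i\coloneqq\sum_{n\in\N}(h_{i,n})_{I_n}. \]
The support of $g_i$ is well-ordered, bounded, and contained in one coset of $G$. So $g_i\in\B$, and in fact $g_i\in\Cen_{\beta_i}$. Applying Proposition~\ref{prop-constants} twice, we get
\[ (b_ig_i)_{I_n}\ \equiv_\lambda\ b_i\,(g_i)_{I_n}\ =\ b_i\,(h_{i,n})_{I_n}\ \equiv_\lambda\ (b_ih_{i,n})_{I_n}. \]
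Thus $f-\sum_ib_ig_i$ has rank $<\lambda$ on every $I_n$. This series lies in $\Cen_\beta$, so it has degree $<\beta$ by (\ref{eq-criterion}).
\end{proof}

\subsection{Independence of reduced monomials}

\begin{proposition}\label{prop-iso}
The morphism $\pi:\A_0\longrightarrow P$ is an isomorphism.
\end{proposition}

\begin{proof}
Assume for contradiction that $Q\neq0$ is a homogeneous element of $\ker\pi$ whose weight $\alpha$ is least possible. Then $\alpha$ is good and positive. Set $e\coloneqq e(\alpha)$. The $b_i$ are linearly independent in $P_+/P_+^2$, so $Q$ has no linear term. Every variable $X_i$ of $Q$ satisfies $e(\alpha_i)\geqslant e$. Let $\Delta$ index the variables of $Q$ for which equality holds, and let $\Sigma$ index its other variables.

For $j\in\Delta$ and a negative interval $I$, let $U_{j,I}\in\A$ be obtained from $[(b_j)_I]$ by setting $X_i=0$ for all $i\in\Sigma$. Note that $\wt U_{j,I}<\alpha_j$. If $F\in\A_0$ only involves variables indexed by $\Delta$, then we set
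\[ D_IF\coloneqq\sum_{j\in\Delta}\partial_jF\cdot U_{j,I}. \]
We call such an $F$ \emph{stationary} if it is non-zero and homogeneous of some weight $\beta>0$, and there are $\lambda<\beta$ and $\sigma<0$ with $\wt D_IF<\lambda$ for all intervals $I\subseteq(\sigma,0)$. In that case $e(\beta)=e$.

\medskip
\emph{Step 1: no stationary element has weight $<\alpha$.} Let $F$ be stationary of weight $\beta<\alpha$. By Lemma~\ref{lem-chain}, the series $F(b)$ satisfies the hypotheses of Lemma~\ref{lem-integration}. So $\pi(F)$ lies in the ideal generated by the $\pi(X_i)$ for $i\in\Sigma$. Now $\pi$ is surjective, and it is injective in weight $\beta$. Hence $F$ lies in the ideal of $\A_0$ generated by these $X_i$. None of them occurs in $F$, so $F=0$: a contradiction.

\medskip
\emph{Step 2: there is a stationary element of weight $\alpha$ with no linear term.} We have $\deg Q(b)<\alpha$. By (\ref{eq-criterion}) and Lemma~\ref{lem-chain}, there are $\lambda<\alpha$ and $\sigma<0$ such that
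\begin{equation}\label{eq-syzygy}
\wt\Bigl(\sum_{j\in\Delta}\partial_jQ\cdot[(b_j)_I]\Bigr)<\lambda\qquad\text{for all intervals }I\subseteq(\sigma,0).
\end{equation}
Write $Q=\sum_MMQ_M$, where $M$ ranges over the monomials in the variables indexed by $\Sigma$, and each $Q_M$ only involves variables indexed by $\Delta$. Choose $M$ minimal for divisibility with $Q_M\neq0$. The weight $\beta$ of $Q_M$ satisfies $\beta\oplus\wt M=\alpha$, so $\beta>0$ and $e(\beta)=e$.

Expand the sum in (\ref{eq-syzygy}) in the variables indexed by $\Sigma$. By minimality, the coefficient of $M$ is $D_IQ_M$. Thus $\wt D_IQ_M\oplus\wt M<\lambda$, and Lemma~\ref{lem-ordinals}(d) shows that $Q_M$ is stationary. By Step~1, we must have $M=1$. So $F\coloneqq Q_1$ is as required.

\medskip
\emph{Step 3: descent.} Let $X_j$ be a variable of largest weight in $F$, and write
\[ F=F_dX_j^d+F_{d-1}X_j^{d-1}+\cdots+F_0, \]
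where $1\leqslant d<p$, $F_d\neq0$, and no $F_k$ involves $X_j$. For each variable $X_l$ of $F$, we have $\wt U_{l,I}<\alpha_l\leqslant\alpha_j$, so $U_{l,I}$ does not involve $X_j$. The two leading terms of $D_IF$ with respect to $X_j$ are therefore
\begin{equation}\label{eq-two-terms}
(D_IF_d)X_j^d+(dF_dU_{j,I}+D_IF_{d-1})X_j^{d-1}.
\end{equation}
If $F_d$ had positive weight, then the first term and Lemma~\ref{lem-ordinals}(d) would make it stationary, against Step~1. So $F_d\in K^\times$. As $F$ has no linear term, we have $d\geqslant2$.

The element $F'\coloneqq dF_dX_j+F_{d-1}$ is homogeneous of weight $\alpha_j<\alpha$. It is non-zero because $d<p$. The second term of (\ref{eq-two-terms}) is $(D_IF')X_j^{d-1}$, so $F'$ is stationary by Lemma~\ref{lem-ordinals}(d). This contradicts Step~1.
\end{proof}

We set $x_i\coloneqq t^{-c_i}b_i\in\KGb$ for each $i\in\Lambda$.

\begin{theorem}\label{th-basis}
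The map $F\mapsto F(b)$ is a bijection $\A\longrightarrow\B$ with $\deg F(b)=\wt F$. The products $x^m$ with $m_i<p$ for all $i$ form a basis of $\KGb$ over $K[G]$.
\end{theorem}

\begin{proof}
Every ordinal is good by Proposition~\ref{prop-iso}, so the first statement is Lemma~\ref{lem-expansion}. Thus the $t^\gamma x^m$, with $\gamma\in\R$ and $m_i<p$, form a basis of $\B$ over $K$. Such an element has class $\gamma+G$. We obtain the second statement by taking the component of class $0$.
\end{proof}

\section{Factorisation}\label{sec-factorisation}

\subsection{Characteristic zero}

In this subsection, we assume that $K$ has characteristic zero. We use two results on the algebra $K[M]$ of a commutative, cancellative, torsion-free monoid $M$. If any two elements of $M$ have a greatest common divisor, then $K[M]$ is a GCD domain \cite{GP74}. If $M$ is a Krull monoid with no non-trivial unit, then $K[M]$ is a Krull domain with the same divisor class group as $M$ \cite{Cho81}.

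\begin{theorem}\label{th-gcd}
The ring $\KGb$ is the polynomial ring $K[G][x_i:i\in\Lambda]$. It is a GCD domain, hence it is pre-Schreier.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{th-basis} for $p=\infty$. So $\KGb$ is the algebra of the monoid $G\times\N^{(\Lambda)}$, which has greatest common divisors.
\end{proof}

By Gauss's lemma, every non-zero series in $\KGb$ is thus the product of a series with finite support and of finitely many primes with infinite support. This decomposition is unique up to order and units. For divisible groups, we can also remove the Archimedean hypothesis.

\begin{corollary}
For every divisible ordered Abelian group $\Gamma$, the ring $\hahn{\Gamma}_{\mathrm b}$ is a GCD domain.
\end{corollary}

\begin{proof}
We may assume that $\Gamma\neq0$. Suppose that $\Gamma$ has a largest proper convex subgroup $C$. By divisibility, $\Gamma$ is the lexicographic product of the Archimedean group $\Gamma/C$ and of $C$. Then $\hahn{\Gamma}_{\mathrm b}\simeq L(\!(\Gamma/C)\!)_{\mathrm b}$ for the field $L\coloneqq\hahn{C}$, and Theorem~\ref{th-gcd} applies. Otherwise, each bounded support lies in a proper convex subgroup $C$. Since the field $\hahn{C}$ consists of series with bounded support, $\hahn{\Gamma}_{\mathrm b}$ is then a field.
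\end{proof}

Let $J$ be the ideal of $\hahn{G^{\leqslant0}}$ generated by the $t^\gamma$ for $\gamma\in G^{<0}$.

\begin{corollary}\label{cor-germs}
If $G$ is dense in $\R$, then $\hahn{G^{\leqslant0}}/J$ is a Krull domain with divisor class group $\R/G$. In particular, it is factorial if and only if $G=\R$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-expansion}(a) and Theorem~\ref{th-basis}, the $t^\gamma b^m$ of class $0$ with $\gamma\leqslant0$ form a basis of $\hahn{G^{\leqslant0}}$. By density, $J$ consists of the series whose support has a negative upper bound. Applying Lemma~\ref{lem-expansion}(a) to translates, we see that $J$ is spanned by the basis elements with $\gamma<0$. The quotient is therefore $K[M]$, where
\[ M\coloneqq\N^{(\Lambda)}\cap\ker\chi\qquad\text{and}\qquad\chi:\mathbb{Z}^{(\Lambda)}\longrightarrow\R/G\,;\ m\mapsto\sum_im_ic_i+G. \]
The series of degree $<1$ are those with finite support. So the component of $P_1$ in each class has infinite dimension. Since $P_1\cap P_+^2=0$, every class contains infinitely many $b_i$. In particular, $\chi$ is onto.

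Let $(\epsilon_i)$ be the standard basis of $\mathbb{Z}^{(\Lambda)}$. Given $i$, choose distinct $j,k\neq i$ such that $b_j$ and $b_k$ have class $-c_i+G$. Then $\epsilon_i$ is the infimum of the elements $\epsilon_i+\epsilon_j$ and $\epsilon_i+\epsilon_k$ of $M$. So $M\subseteq\N^{(\Lambda)}$ is a divisor theory, and $M$ is a Krull monoid. Adding such elements makes any vector of $\ker\chi$ non-negative, so $M$ generates $\ker\chi$. The class group is thus $\mathbb{Z}^{(\Lambda)}/\ker\chi\simeq\R/G$.
\end{proof}

\subsection{Smoothness in positive characteristic}

From now on, we assume that $p<\infty$. By Lemma~\ref{lem-rank}(c), we have $b_i^p\in\Cen_{\alpha_i}$. Its image in $P_{\alpha_i}$ comes from $\A_0$, so its expansion has the form
\begin{equation}\label{eq-Frobenius}
R_i\coloneqq[b_i^p]=\sum_{j\,:\,\alpha_j=\alpha_i}a_{ij}X_j+S_i.
\end{equation}
Here the sum is finite, $a_{ij}\in K$, and $S_i$ only involves variables of weight $<\alpha_i$. We regard $R_i$ as an ordinary polynomial over $K[\R]$. Likewise, let $R_i'$ be the polynomial over $K[G]$ which expresses $x_i^p$ in the basis of Theorem~\ref{th-basis}. It has the same form, with $a_{ij}t^{c_j-pc_i}$ in place of $a_{ij}$.

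Let $\B^{(\alpha)}$ be the $K[\R]$-subalgebra of $\B$ generated by the $b_i$ with $\alpha_i<\alpha$.

\begin{lemma}\label{lem-presentation}
Evaluation gives isomorphisms
\begin{align*}
K[\R][X_i:\alpha_i<\alpha]/(X_i^p-R_i:\alpha_i<\alpha)&\simeq\B^{(\alpha)},\\
K[G][X_i:i\in\Lambda]/(X_i^p-R_i':i\in\Lambda)&\simeq\KGb.
\end{align*}
\end{lemma}

\begin{proof}
Both maps are surjective. Replacing a factor $X_i^p$ by $R_i$ or $R_i'$ lowers the weight of a monomial. By induction on the weight, each quotient is spanned by reduced monomials. Their images are linearly independent by Theorem~\ref{th-basis}.
\end{proof}

\begin{theorem}\label{th-smooth}
Assume that $K$ is perfect and that $G=pG$. Then $\KGb$ is a filtered colimit of smooth $K$-algebras, and it is integrally closed. If $ab=cd\neq0$ in $\KGb$, then there are invertible ideals $\mathfrak e,\mathfrak f,\mathfrak g,\mathfrak h$ with
\[ (a)=\mathfrak{ef},\qquad(b)=\mathfrak{gh},\qquad(c)=\mathfrak{eg},\qquad(d)=\mathfrak{fh}. \]
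\end{theorem}

\begin{proof}
The Frobenius map is an automorphism of $\B$ which preserves degrees and maps each $\Cen_\alpha$ onto itself. It therefore induces a semilinear, weight-preserving automorphism of $P$, and hence of $P_+/P_+^2$. The matrix of the latter is $(a_{ij})$. So the rows of this matrix are linearly independent over $K$.

Let $\Delta\subseteq\Lambda$ be finite. Choose a finite set $\Delta'\supseteq\Delta$ and a finitely generated subgroup $H\subseteq G$ such that $R_i'\in K[H][X_j:j\in\Delta']$ for all $i\in\Delta$. By Lemma~\ref{lem-presentation}, the ring $\KGb$ is the filtered colimit, over all such choices, of the algebras
\begin{equation}\label{eq-smooth}
K[H][X_j:j\in\Delta']/(X_i^p-R_i':i\in\Delta).
\end{equation}
The Jacobian matrix of the relations is $(-\partial_jR_i')$. It is block triangular when rows and columns are grouped by weight. Its diagonal blocks have entries $-a_{ij}t^{c_j-pc_i}$. So each diagonal block has a square submatrix using all of its rows, whose determinant is a non-zero constant times a monomial. The product of these determinants is a minor of size $|\Delta|$ which is a unit. Hence (\ref{eq-smooth}) is smooth over the Laurent polynomial ring $K[H]$, and thus over $K$.

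A filtered colimit of normal rings is normal, so $\KGb$ is integrally closed. An identity $ab=cd\neq0$ lifts to one of the algebras (\ref{eq-smooth}). The map from that algebra to the domain $\KGb$ factors through a direct factor which is a regular Noetherian domain. There, the invertible ideals form a free commutative monoid, so the identity has a refinement by invertible ideals. The extensions of these ideals to $\KGb$ satisfy the required equalities. They are invertible because they are factors of non-zero principal ideals.
\end{proof}

\subsection{Failure of refinement}

To see that the ideals in Theorem~\ref{th-smooth} need not be principal, we map series to functions on covers of a curve. Recall that an \emph{additive polynomial} over $K$ is one of the form $\sum_ka_kT^{p^k}$.

\begin{proposition}\label{prop-extension}
Assume that $K$ is algebraically closed and that $G=\R$. Let $\mathcal O$ be a commutative $K$-algebra on which every non-zero additive polynomial over $K$ is surjective. Let $y\in\Cen_1$ be such that $y,y^p,y^{p^2},\dots$ are $K$-linearly independent modulo $K[\R]$. Then every morphism of $K$-algebras $\psi:K[\R]\longrightarrow\mathcal O$ extends to $\B$, with any prescribed value at $y$.
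\end{proposition}

\begin{proof}
Let $E$ be the ring of additive polynomials under composition. Every commutative $K$-algebra is a left $E$-module. The ring $E$ is a domain whose left ideals are principal, and $\mathcal O$ is a divisible $E$-module. So $\mathcal O$ is injective by Baer's criterion.

We extend $\psi$ to $\B^{(\alpha)}$ by induction on $\alpha$, starting from $\B^{(1)}=K[\R]$ and taking unions at limits. Suppose that $\psi$ is defined on $\B^{(\alpha)}$. By (\ref{eq-Frobenius}), the space
\[ W_\alpha\coloneqq\B^{(\alpha)}+\sum_{i\,:\,\alpha_i=\alpha}Kb_i \]
is an $E$-submodule of $\B$. By injectivity, $\psi$ extends to an $E$-linear map on $W_\alpha$. When $\alpha=1$, the submodule $Ey\subseteq W_1$ is free and meets $K[\R]$ trivially, so we can prescribe $\psi(y)$ before extending.

By $E$-linearity, the elements $\psi(b_i)$ with $\alpha_i=\alpha$ satisfy the relations $X_i^p=R_i$. Lemma~\ref{lem-presentation} then gives a morphism of algebras on $\B^{(\alpha+1)}$ which agrees with $\psi$ on $W_\alpha$.
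\end{proof}

\begin{theorem}\label{th-failure}
Assume that $G=pG\neq0$. Then neither $\KGb$ nor $\hahn{G^{\leqslant0}}$ is pre-Schreier.
\end{theorem}

\begin{proof}
Fix $\gamma\in G^{>0}$ and set
\[ y\coloneqq\sum_{n\geqslant0}t^{-\gamma/p^{n^2}}\qquad\text{and}\qquad x\coloneqq\sum_{n\geqslant1}(y^{p+1})^{1/p^n}. \]
The $n$-th summand of $x$ is supported in $[-(p+1)\gamma/p^n,0)$, so the sum is defined. Both series have coefficients in $\mathbb F_p$ and lie in $\hahn{G^{\leqslant0}}$. We have $x^p-x=y^{p+1}$, that is,
\[ y\cdot y^p=x\cdot x',\qquad\text{where }x'\coloneqq x^{p-1}-1. \]
Assume for contradiction that this identity has a refinement in one of the two rings. Then $y=zz'$, where $z$ divides $x$ and $z'$ divides $x'$. Since $x$ and $x'$ are comaximal, so are $z$ and $x'$, and so are $x$ and $z'$. From $xx'=z^{p+1}(z')^{p+1}$, we deduce that $x$ and $z^{p+1}$ divide each other. Thus
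\begin{equation}\label{eq-power}
x=uz^{p+1}\qquad\text{for a unit }u.
\end{equation}
This relation persists in larger rings. So we may assume that $K$ is algebraically closed, that $G=\R$, and that (\ref{eq-power}) holds in $\B$.

Let $Y$ be an indeterminate. Let $L$ be the maximal Galois pro-$p$ extension of the perfect closure of $K(Y)$, and let $\mathcal O$ be the integral closure of $K[Y]$ in $L$. The field $L$ is perfect and has no proper Galois $p$-extension. Let $A$ be a separable additive polynomial over $K$ and let $a\in\mathcal O$. The Galois group of $A(T)-a$ over $L$ embeds in the finite $p$-group $\ker A\subseteq K$, so it is trivial. The roots therefore lie in $\mathcal O$. As $\mathcal O$ is also perfect, all non-zero additive polynomials are surjective on $\mathcal O$.

We have $y\in\Cen_1$. The supports of the $y^{p^k}$ are infinite, and they have pairwise finite intersections. Proposition~\ref{prop-extension} thus gives a morphism $\psi:\B\longrightarrow\mathcal O$ which sends every $t^\xi$ to $1$ and $y$ to $Y$. Then $X\coloneqq\psi(x)$ satisfies
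\[ X^p-X=Y^{p+1}. \]
This equation defines a smooth irreducible affine curve with a single place at infinity, where $X$ and $Y$ have poles of orders $p+1$ and $p$. Its coordinate ring $C\coloneqq K[X,Y]$ is integrally closed. The basis elements $X^iY^j$ with $i<p$ have distinct pole orders. So $C^\times=K^\times$, and no element of $C$ has a pole of order $1$ at infinity.

The elements $\psi(u)$ and $\psi(z)$ lie in a finite extension of $K(X,Y)$ inside $L$, whose degree is a power $p^k$. Applying $\psi$ and the norm of that extension to (\ref{eq-power}), we obtain $X^{p^k}=cw^{p+1}$ with $c\in C^\times=K^\times$ and $w\in C$. Since $p^k$ is prime to $p+1$ and $K$ is algebraically closed, it follows that $X=v^{p+1}$ for some $v\in K(X,Y)$. But then $v$ lies in $C$ and has a pole of order $1$ at infinity: a contradiction.
\end{proof}

\begin{remark}
The proof only requires that $G$ contain $\mathbb Z[1/p]\gamma$ for some $\gamma\neq0$. In characteristic $p$, we do not know whether $\KGb$ is pre-Schreier when $G$ is dense and contains no such subgroup.
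\end{remark}

Together with Theorem~\ref{th-smooth}, this proves Theorem~\ref{main-p}.

\begin{thebibliography}{99}

\bibitem{Abh56} S.~Abhyankar. Two notes on formal power series. \emph{Proc. Amer. Math. Soc.}, 7:903--905, 1956.

\bibitem{Abr26} D.~Abramov. A proof of Conway's refinement conjecture. Lean formalisation, circulated online, 2026.

\bibitem{Ber00} A.~Berarducci. Factorization in generalized power series. \emph{Trans. Amer. Math. Soc.}, 352:553--577, 2000.

\bibitem{Cho81} L.~G. Chouinard~II. Krull semigroups and divisor class groups. \emph{Canad. J. Math.}, 33:1459--1468, 1981.

\bibitem{Con76} J.~H. Conway. \emph{On Numbers and Games}. Academic Press, 1976.

\bibitem{GP74} R.~Gilmer and T.~Parker. Divisibility properties in semigroup rings. \emph{Michigan Math. J.}, 21:65--86, 1974.

\bibitem{Gon86} H.~Gonshor. \emph{An Introduction to the Theory of Surreal Numbers}. Cambridge University Press, 1986.

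\bibitem{LM17} S.~L'Innocente and V.~Mantova. Factorisation of germ-like series. \emph{J. Log. Anal.}, 9, 2017. arXiv:1512.04895.

\bibitem{LM24} S.~L'Innocente and V.~Mantova. A factorisation theory for generalised power series and omnific integers. \emph{Adv. Math.}, 442, 2024. arXiv:1710.07304.

\bibitem{MM65} J.~W. Milnor and J.~C. Moore. On the structure of Hopf algebras. \emph{Ann. of Math.}, 81:211--264, 1965.

\bibitem{Pit01} D.~Pitteloud. Existence of prime elements in rings of generalized power series. \emph{J. Symbolic Logic}, 66:1206--1216, 2001.

\bibitem{Pit02} D.~Pitteloud. Algebraic properties of rings of generalized power series. \emph{Ann. Pure Appl. Logic}, 116:39--66, 2002.

\bibitem{PS06} J.~Pommersheim and S.~Shahriari. Unique factorization in generalized power series rings. \emph{Proc. Amer. Math. Soc.}, 134:1277--1287, 2006.

\bibitem{Zaf87} M.~Zafrullah. On a property of pre-Schreier domains. \emph{Comm. Algebra}, 15:1895--1920, 1987.

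\end{thebibliography}

\end{document}
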